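\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}


\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ut}{\widehat{u}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{open}[thm]{Open problem}

\title{Anomalous decay exponents for wave equations with non-commuting oscillating damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}

We study abstract wave equations whose damping is a time-dependent symmetric operator lying between $m/t^{p}$ and $M/t^{p}$, with $-1<p\leq 1$. The damping need not be regular in time, nor commute with the elastic operator.

We determine the optimal decay rate of the energy in this class. The exponent is an explicit algebraic function of $m$ and $M$. For $p<1$ it is the classical exponent $1+p$ multiplied by $4\sqrt{mM}/(\sqrt{m}+\sqrt{M})^{2}$. In the scale invariant case $p=1$, the rate known for scalar coefficients survives if and only if $m(M-m)\leq 4(2-m)$. If the two bounds are different powers of $t$, the energy may fail to tend to zero.

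A loss occurs also for the usual wave equation with a smooth coefficient $b(t,x)$. In the effective regime, arbitrarily small oscillations can lower the exponent in every dimension. In the plane, large oscillations can make it arbitrarily small, even for compactly supported data. The cause is a transfer of the solution toward low frequencies.

\vspace{2ex}

\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35L90, 35L05, 35B40.

\end{abstract}

\section{Introduction}

Let $A$ be a non-negative self-adjoint operator on a real Hilbert space $H$. We study the equation
\begin{equation}
u''(t)+B(t)u'(t)+Au(t)=0,\qquad t\geq 1,
\label{eqn:main}
\end{equation}
where the $B(t)$ are bounded symmetric operators about which we know only that
\begin{equation}
\frac{m}{t^{p}}\,I\leq B(t)\leq\frac{M}{t^{p}}\,I\qquad\forall t\geq 1,
\label{hp:B}
\end{equation}
for some $p\in(-1,1]$ and $0<m<M$. We ask what decay these bounds guarantee for the energy
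\[
E_{u}(t):=|u'(t)|^{2}+|A^{1/2}u(t)|^{2}.
\]
The main example is the equation
\begin{equation}
u_{tt}+b(t,x)u_{t}-\Delta u=0,\qquad t\geq 1,\quad x\in\re^{n},
\label{eqn:pde}
\end{equation}
with a measurable coefficient between $m/t^{p}$ and $M/t^{p}$.

\paragraph{\textmd{\textit{Some heuristics}}}

When the damping is strong enough, the term $u''$ is negligible and the energy is at most of order $|u(t)|^{2}/t^{1+p}$. The classical rate $1/t^{1+p}$ therefore expresses the fact that $|u(t)|$ stays bounded.

For the reduced equation $B(t)u'+Au=0$ there are two easy ways to get this bound. If $B(t)$ is a scalar, then $|u|$ is nonincreasing. If $B(t)$ is nonincreasing in time, then so is $\langle Bu,u\rangle$. In general neither argument applies. An operator that does not commute with $A$ can take a component that is about to be dissipated and move part of it to a lower frequency, where it survives much longer. If this happens at every scale, then $|u(t)|$ may grow like a power of $t$, and the decay exponent of the energy drops.

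\paragraph{\textmd{\textit{Previous literature}}}

For scalar coefficients $B(t)=b(t)I$, the Fourier transform reduces (\ref{eqn:main}) to ordinary differential equations. Constant and regular coefficients were treated by Matsumura~\cite{Mat76} and Wirth~\cite{W04,W06,W07}. The optimal exponent for $b(t)=m/t^{p}$ is $1+p$ when $p\in(-1,1)$, and $\min\{m,2\}$ when $p=1$.

It was then discovered that these rates need no regularity at all. They hold for every measurable $b(t)$ between $m/t^{p}$ and $M/t^{p}$, by Vargas Junior and da Luz~\cite{VdL} when $p\in(-1,1)$, and by Ghisi and Gobbino~\cite[Theorem~2.1]{GG24} when $p=1$. In particular, the exponent does not depend on $M$. Ghisi and Gobbino also showed that resonance can make the decay slower than the average of $b(t)$ would suggest~\cite{GG24,GG25}. They proposed the principle that a damping between two well-behaved coefficients does no worse than the worse of the two (see~\cite[Open problem~2.3]{GG24}).

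When the coefficient depends also on $x$, the classical results are those of Matsumura~\cite{Mat77}, Uesaka~\cite{Ues}, and Mochizuki and Nakazawa~\cite{MN}. They rely on multipliers, and they restrict the time derivative of the coefficient, typically through $b_{t}\leq 0$. Time-independent operators that do not commute with $A$ are considered in~\cite{RTY}. On compact manifolds, where low frequencies play no role, Kleinhenz~\cite{Kle} obtained decay rates without monotonicity. To our knowledge, the optimal rate under (\ref{hp:B}) alone was not known for any $p$, including the case $p=0$ of a damping between two constants.

\paragraph{\textmd{\textit{Our contribution}}}

We find this rate for all $p\in(-1,1]$ and all $0<m<M$. Theorem~\ref{thm:decay} gives the estimate, with no loss in the exponent. Theorem~\ref{thm:optimal} shows that it is attained for $A=-\Delta$, by a single solution and at all times. The exponents are listed in Table~\ref{table}.

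\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|c||c|c|}
\hline
\textbf{Parameters in (\ref{hp:B})} & \textbf{Scalars $b(t)$} & \textbf{Operators $B(t)$}\\
\hline\hline
$p=1$, \ $m(M-m)\leq 4(2-m)$ & $m$ & $m$\\
\hline
$p=1$, \ $m(M-m)>4(2-m)$ & $\min\{m,2\}$ & $\beta_{1}(m,M)<\min\{m,2\}$\\
\hline
$-1<p<1$ & $1+p$ & $(1+p)\dfrac{4\sqrt{mM}}{(\sqrt{m}+\sqrt{M})^{2}}$\\[1ex]
\hline
\end{tabular}
\caption{optimal decay exponents of the energy; $\beta_{1}$ is defined by (\ref{defn:beta1})}
\label{table}
\end{table}

Thus the independence of $M$ is a consequence of commutativity, except in the region of the first row. If the lower and upper bounds are different powers of $t$, there may be no decay at all.

The extremal operators are non-local, so one may wonder whether the loss is visible in (\ref{eqn:pde}). It is. Theorem~\ref{thm:small} shows that in the effective regime the classical rate fails by a power, however close $M$ is to $m$. The coefficient is smooth and oscillates slowly. Theorem~\ref{thm:large} shows that in the plane no polynomial rate follows from a lower bound $b\geq m/t$, even for bounded $b$ and compactly supported data. So the restrictions on $b_{t}$ in the classical results cannot simply be dropped.

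\paragraph{\textmd{\textit{Overview of the technique}}}

All that (\ref{hp:B}) says about the force $g=B(t)u'$ is that it lies in a certain ball of $H$ determined by $u'$. We construct a family of weighted energies, and find for which balls each of them is nonincreasing. Optimizing over the family gives the exponent. The case of equality is a linear equation with scalar coefficients, which has a self-similar solution. We then recover the damping operator from this solution.

For (\ref{eqn:pde}) we use a coefficient that oscillates in space with a wavelength that increases by stages. On slowly varying functions, the adjoint of the evolution through one stage is close to the multiplication by a nonconstant periodic function with average~1. This increases the $L^{2}$ norm by a fixed factor, and an invariant cone keeps the errors from accumulating.

\paragraph{\textmd{\textit{Related ideas in different models}}}

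Energies with a cross term $\langle u,u'\rangle$ are classical, see for example~\cite{Mat77,SBC}. What is new here is their exact optimization and the matching solutions. Replacing an unknown operator by a quadratic constraint is a standard idea in control theory~\cite{MR}. Exponents that depend on the ratio between the bounds on a coefficient are known for Barenblatt's parabolic equation~\cite{KPV}, which suggested Theorem~\ref{thm:large}. The Riesz product behind Theorem~\ref{thm:small} is inspired by the singular parabolic measures of Fabes and Kenig~\cite{FK}. Our proofs do not use the results of these papers.

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:statements} contains the statements. We build the weighted energies in section~\ref{sec:energies}, and the explicit slow solutions in section~\ref{sec:slow}. Section~\ref{sec:stage} analyzes one stage of the transfer toward low frequencies. The main results are proved in section~\ref{sec:proofs}.

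\section{Statements}\label{sec:statements}

\paragraph{\textmd{\textit{Functional setting}}}

A \emph{damping operator} is a strongly measurable and locally bounded family $B(t)$, $t\geq 1$, of bounded symmetric operators on $H$. Solutions are always understood in the class
\[
C^{0}\big([1,+\infty),D(A^{1/2})\big)\cap C^{1}\big([1,+\infty),H\big).
\]
By Duhamel's formula, data in $D(A^{1/2})\times H$ assigned at any time determine a unique solution to (\ref{eqn:main}), both forward and backward. If $u''+Au+g=0$ with $g$ measurable and locally bounded in $H$, then the standard identities
\begin{equation}
E_{u}'=-2\langle g,u'\rangle,
\qquad
\langle u,u'\rangle'=|u'|^{2}-|A^{1/2}u|^{2}-\langle g,u\rangle
\label{eqn:basic}
\end{equation}
hold in integrated form. Starting at $t=1$ is no restriction, since time can be rescaled. We write $f_{1}\asymp f_{2}$ when $f_{1}/f_{2}$ stays between two positive constants.

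\paragraph{\textmd{\textit{Main results}}}

Let $0<m<M$. For $p\in(-1,1)$ we set
\[
\beta_{p}(m,M):=(1+p)\frac{4\sqrt{mM}}{(\sqrt{m}+\sqrt{M})^{2}}.
\]
We define $\beta_{1}(m,M)$ as the largest $\beta\in[0,\min\{m,2\}]$ such that
\begin{equation}
\beta\left(\sqrt{M-\beta}-\sqrt{m-\beta}\right)^{2}\leq
4(2-\beta)\left(1+\sqrt{(m-\beta)(M-\beta)}\right).
\label{defn:beta1}
\end{equation}
The left-hand side increases with $\beta$ and the right-hand side decreases. Looking at the endpoints we find the following alternative.
\begin{itemize}
\item If $m(M-m)\leq 4(2-m)$, then $\beta_{1}=m<2$.
\item Otherwise $0<\beta_{1}<\min\{m,2\}$, and $\beta_{1}$ gives equality in (\ref{defn:beta1}).
\end{itemize}
For example, $\beta_{1}(1,M)=1$ exactly when $M\leq 5$. For fixed $m$ one has $\beta_{1}\sim 8\sqrt{m/M}$ as $M\to+\infty$.

\begin{thm}[Decay estimate]\label{thm:decay}
Let $p\in(-1,1]$, let $0<m<M$, and let $\beta:=\beta_{p}(m,M)$.

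Then there exists a constant $\Gamma_{1}$, depending only on $p$, $m$, $M$, with the following property. For every $H$ and $A$, and every damping operator satisfying (\ref{hp:B}), all solutions to (\ref{eqn:main}) satisfy
\begin{equation}
E_{u}(t)+\frac{|u(t)|^{2}}{t^{1+p}}\leq
\frac{\Gamma_{1}}{t^{\beta}}\left(E_{u}(1)+|u(1)|^{2}\right)
\qquad\forall t\geq 1.
\label{th:decay}
\end{equation}
\end{thm}

\begin{thm}[Optimality]\label{thm:optimal}
Let $n\geq 1$, $H=L^{2}(\re^{n})$, and $A=-\Delta$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item Let $p$, $m$, $M$, $\beta$ be as in Theorem~\ref{thm:decay}. There exist a damping operator satisfying (\ref{hp:B}), and a solution to (\ref{eqn:main}), such that $E_{u}(t)\asymp t^{-\beta}$ for $t\geq 1$.

\item Let $-1<q<p\leq 1$ and $0<m\leq M$. There exist a damping operator with $mt^{-p}I\leq B(t)\leq Mt^{-q}I$, and a solution to (\ref{eqn:main}) whose energy does not tend to zero.
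\end{enumerate}
In both cases $B(t)-mt^{-p}I$ has rank at most one for every $t$.
\end{thm}

The next two results concern equation (\ref{eqn:pde}).

\begin{thm}[Small oscillations in space]\label{thm:small}
Let $n\geq 1$, $p\in(-1,1]$, and $0<m<M$. If $p=1$, assume also that $m\geq 2$.

Then there exist positive numbers $\ep$ and $\Gamma_{2}$, and a coefficient $b=b(t,x_{1})$ of class $C^{\infty}$, with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item (Size and slow oscillations). We have $mt^{-p}\leq b\leq Mt^{-p}$ and, for all $i,j\geq 0$,
\[
|\partial_{t}^{i}\partial_{x_{1}}^{j}b|\leq C_{ij}\,t^{-p-i-j(1+p)/2}.
\]
\item (Loss in the exponent). Some solution to (\ref{eqn:pde}), with data in $H^{1}(\re^{n})\times L^{2}(\re^{n})$, satisfies $E_{u}(t)\geq\Gamma_{2}\,t^{-(1+p)+\ep}$ for every $t\geq 1$.
\end{enumerate}
\end{thm}

\begin{thm}[Large oscillations in space]\label{thm:large}
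Let $n=2$, $m>0$, and $\ep\in(0,2)$.

Then there exist $M>m$, a coefficient $b(t,x)$ of class $C^{\infty}$ with $m/t\leq b\leq M/t$, and a nonzero $C^{2}$ solution to (\ref{eqn:pde}), supported in $\{|x|\leq t\}$, such that
\[
E_{u}(t)=E_{u}(1)\,t^{-\ep}\qquad\forall t\geq 1.
\]
\end{thm}

\begin{rmk}[Nonlinear damping]
Let $u$ be a finite energy solution to $u_{tt}+g(t,x,u_{t})-\Delta u=0$, where $g(t,x,0)=0$ and $mt^{-p}\leq g(t,x,v)/v\leq Mt^{-p}$ for $v\neq 0$. Then $u$ solves (\ref{eqn:pde}) with a measurable coefficient between the same bounds. Hence (\ref{th:decay}) holds, with no monotonicity assumption on $g$.
\end{rmk}

\begin{rmk}[Bounds of different orders]
In~\cite[Open problem~2.3]{GG24} it is asked whether $m/t\leq b(t)\leq M/t^{m-1}$, with $m\in(0,2)$, guarantees the rate $1/t^{m}$. We do not treat scalar coefficients here, but our results show that commutativity is essential in this question. For operators between these bounds there may be no decay, by Theorem~\ref{thm:optimal}. For coefficients $b(t,x)$ in the plane no polynomial rate is guaranteed. Indeed, the coefficient of Theorem~\ref{thm:large} lies between these bounds for $t$ large, and for earlier times one can replace it by $m/t$ and solve backward.
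\end{rmk}

For equation (\ref{eqn:pde}), Theorem~\ref{thm:decay} is optimal when $\beta=m$ and $p=1$, because $b=m/t$ is admissible. In the other cases we do not determine the best exponent within the smaller class of multiplication operators.

\begin{open}
Find the optimal exponent for (\ref{eqn:pde}) as a function of $n$, $p$, $m$, $M$. It is at least $\beta_{p}(m,M)$, and under the assumptions of Theorem~\ref{thm:small} it is strictly less than $1+p$.
\end{open}

\paragraph{\textmd{\textit{The key tool}}}

The following identity gives the decay estimate, and it also identifies the extremal solutions.

\begin{prop}\label{prop:main}
Let $T\geq 1$. Let $h>0$ and $k\geq 0$ be $C^{1}$ functions on $[T,+\infty)$, and let $X$ and $Y$ be non-negative functions such that
\begin{equation}
k'=-2h^{2}Y^{2},
\qquad\qquad
h'+k=h\,(Y^{2}-X^{2}-h).
\label{hp:weights}
\end{equation}
Let $u$ solve $u''+Au+g=0$, with $g$ as in (\ref{eqn:basic}), and set
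\[
\phi(t):=\exp\left(2\int_{T}^{t}h\right),
\qquad
z:=u'+hu,
\qquad
Q:=\phi\left(|z|^{2}+|A^{1/2}u|^{2}+k|u|^{2}\right).
\]

Then for almost every $t\geq T$
\begin{equation}
Q'=-2\phi\left\{X^{2}|z|^{2}+Y^{2}|u'|^{2}+
\left\langle g-(2h+X^{2}+Y^{2})u',z\right\rangle\right\}.
\label{th:identity}
\end{equation}
In particular, $Q$ is nonincreasing if $g=B(t)u'$ and
\begin{equation}
\left(2h+(Y-X)^{2}\right)I\leq B(t)\leq\left(2h+(Y+X)^{2}\right)I
\qquad\forall t\geq T.
\label{hp:strip}
\end{equation}
\end{prop}

\section{Weighted energies}\label{sec:energies}

\subsection{Proof of Proposition~\ref{prop:main}}

We write $Q=\phi\,(E_{u}+2h\langle u,u'\rangle+(h^{2}+k)|u|^{2})$ and differentiate using (\ref{eqn:basic}). The terms with $|A^{1/2}u|^{2}$ cancel, and we obtain
\[
\frac{Q'}{\phi}=4h|u'|^{2}-2\langle g,z\rangle
+2(3h^{2}+h'+k)\langle u,u'\rangle
+\left(2h(h^{2}+h'+k)+k'\right)|u|^{2}.
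\]
By (\ref{hp:weights}), the coefficients of $\langle u,u'\rangle$ and $|u|^{2}$ are $4h^{2}+2h(Y^{2}-X^{2})$ and $-2h^{2}X^{2}$. Expanding the right-hand side of (\ref{th:identity}) gives the same expression.

Condition (\ref{hp:strip}) says that the norm of $B(t)-(2h+X^{2}+Y^{2})I$ is at most $2XY$. In this case the term in braces in (\ref{th:identity}) is at least $(X|z|-Y|u'|)^{2}\geq 0$.
\qed

\subsection{Choice of the weights}

\begin{lemma}[Scale invariant case]\label{lemma:w1}
Let $0<m<M$, and assume that $\beta:=\beta_{1}(m,M)$ gives equality in (\ref{defn:beta1}). Set
\[
X_{0}:=\frac{\sqrt{M-\beta}-\sqrt{m-\beta}}{2},
\qquad
Y_{0}:=\frac{\sqrt{M-\beta}+\sqrt{m-\beta}}{2},
\qquad
d:=Y_{0}^{2}-X_{0}^{2}.
\]

Then the functions
\[
h:=\frac{\beta}{2t},\qquad
k:=\frac{\beta^{2}Y_{0}^{2}}{4t^{2}},\qquad
X:=\frac{X_{0}}{\sqrt{t}},\qquad
Y:=\frac{Y_{0}}{\sqrt{t}}
\]
satisfy (\ref{hp:weights}), and the two bounds in (\ref{hp:strip}) are $m/t$ and $M/t$.
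\end{lemma}

\begin{proof}
Since $d=\sqrt{(m-\beta)(M-\beta)}$, equality in (\ref{defn:beta1}) reads
\begin{equation}
\beta X_{0}^{2}=(2-\beta)(1+d).
\label{eqn:critical}
\end{equation}
The first relation in (\ref{hp:weights}) is immediate. The second one, multiplied by $t/h$, is $-1+\beta Y_{0}^{2}/2=d-\beta/2$. This is (\ref{eqn:critical}), because $Y_{0}^{2}=X_{0}^{2}+d$. Finally, $(Y_{0}-X_{0})^{2}=m-\beta$ and $(Y_{0}+X_{0})^{2}=M-\beta$.
\end{proof}

\begin{lemma}[Effective case]\label{lemma:wp}
Let $p\in(-1,1)$, $0<m<M$, and $\beta:=\beta_{p}(m,M)$.

Then there exist $T$, $h$, $k$, $X$, $Y$ as in Proposition~\ref{prop:main} such that (\ref{hp:B}) implies (\ref{hp:strip}), and $h\asymp 1/t$, $k\asymp t^{-1-p}$, $\phi\asymp t^{\beta}$.
\end{lemma}

\begin{proof}
Now we set
\[
X_{0}:=\frac{\sqrt{M}-\sqrt{m}}{2},\qquad
Y_{0}:=\frac{\sqrt{M}+\sqrt{m}}{2},\qquad
d:=Y_{0}^{2}-X_{0}^{2}=\sqrt{mM},
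\]
so that $\beta=(1+p)d/Y_{0}^{2}$. Given $L\geq 1$, let $\delta(t):=Lt^{p-1}$ and
\[
h:=\frac{\beta}{2t(1+\delta)},\qquad
k:=\frac{\beta d}{2t^{1+p}},\qquad
Y:=\frac{Y_{0}(1+\delta)}{t^{p/2}}.
\]
The first relation in (\ref{hp:weights}) holds. The second one is equivalent to
\[
t^{p}X^{2}=(1+\delta)(X_{0}^{2}+Y_{0}^{2}\delta)+
\frac{\delta}{L}\cdot\frac{1+p\delta-\beta/2}{1+\delta}.
\]
When $\delta$ is small the right-hand side is positive, and we use this formula to define $X$. Then
\[
t^{p/2}X=X_{0}+\frac{X_{0}^{2}+Y_{0}^{2}}{2X_{0}}\,\delta+O(\delta^{2}+\delta/L),
\]
where the implicit constants depend only on $p$, $m$, $M$. Since $t^{p}h=O(\delta/L)$, it follows that
\begin{align*}
t^{p}\left(2h+(Y-X)^{2}\right)&=m-\frac{m^{3/2}}{X_{0}}\,\delta+O(\delta^{2}+\delta/L),\\
t^{p}\left(2h+(Y+X)^{2}\right)&=M+\frac{M^{3/2}}{X_{0}}\,\delta+O(\delta^{2}+\delta/L).
\end{align*}
We fix $L$ large, and then $T$ so large that $\delta(T)$ is small. For $t\geq T$ the first quantity is then at most $m$, and the second is at least $M$. Finally, $\phi\asymp t^{\beta}$ because $\delta(t)/t$ is integrable at infinity.
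\end{proof}

\section{Slow solutions}\label{sec:slow}

We prescribe the solution first, and obtain the damping afterwards from the next lemma.

\begin{lemma}\label{lemma:rank}
Let $v(t)$ and $g(t)$ be continuous $H$-valued functions on $[T,+\infty)$, and let $b_{1}(t)\leq b_{2}(t)$ be continuous real functions. Assume that
\begin{equation}
\langle g-b_{1}v,\,g-b_{2}v\rangle\leq 0\qquad\forall t\geq T.
\label{hp:sector}
\end{equation}

Then there is a measurable family of symmetric operators such that $Bv=g$, $b_{1}I\leq B\leq b_{2}I$, and $B-b_{1}I$ has rank at most one.
\end{lemma}

\begin{proof}
With $w:=g-b_{1}v$, condition (\ref{hp:sector}) reads $|w|^{2}\leq(b_{2}-b_{1})\langle w,v\rangle$. Where $w=0$ we take $B:=b_{1}I$. Elsewhere $\langle w,v\rangle>0$, and we take
\[
Bx:=b_{1}x+\frac{\langle w,x\rangle}{\langle w,v\rangle}\,w.\qedhere
\]
\end{proof}

In the next two propositions $H=L^{2}(\re^{n})$, $A=-\Delta$, and $\ut$ is the Fourier transform in space. All our functions $\ut$ are real and radial, so that $u$ is real.

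\begin{prop}[Bessel profile]\label{prop:bessel}
Let $0<m<M$, and assume that $\beta:=\beta_{1}(m,M)<m$.

Then there is a nonzero solution to $u''+Au+g=0$, with $g$ continuous, such that $E_{u}(t)=E_{u}(1)t^{-\beta}$, and (\ref{hp:sector}) holds for $t\geq 1$ with $v=u'$, $b_{1}=m/t$, $b_{2}=M/t$.
\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{lemma:w1}, and note that now $d>0$. Let
\[
U(s):=s^{(1-\beta-d)/2}J_{\nu}(s),\qquad\nu:=\frac{3-\beta+d}{2},
\]
where $J_{\nu}$ is the Bessel function. By (\ref{eqn:critical}) we have $\nu^{2}-(1-\beta-d)^{2}/4=\beta X_{0}^{2}$, and hence
\[
U''+\frac{\beta+d}{s}\,U'+\left(1-\frac{\beta X_{0}^{2}}{s^{2}}\right)U=0.
\]
As $s\to 0^{+}$ we have $U=O(s^{2-\beta})$ and $U'=O(s^{1-\beta})$. As $s\to+\infty$, both are $O(s^{-(\beta+d)/2})$. Since $\beta<2$ and $d>0$, the integrals
\[
\int_{0}^{+\infty}U^{2}s^{\beta-3}\,ds,
\qquad
\int_{0}^{+\infty}\left(U^{2}+(U')^{2}\right)s^{\beta-1}\,ds
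\]
converge. By dominated convergence, the formula
\[
\ut(t,\xi):=|\xi|^{(\beta-2-n)/2}\,U(t|\xi|)
\]
defines a function in $C^{0}(H^{1})\cap C^{1}(L^{2})$. It solves $u''+Au+g=0$ with
\[
g:=\frac{\beta+d}{t}\,u'-\frac{\beta X_{0}^{2}}{t^{2}}\,u
=\frac{1}{t}\left(\frac{m+M}{2}\,u'-2X_{0}^{2}z\right),
\]
where we used that $(m+M)/2=\beta+X_{0}^{2}+Y_{0}^{2}$.

By scaling, each of $|u'|^{2}$, $|A^{1/2}u|^{2}$, $\langle u,u'\rangle/t$, $|u|^{2}/t^{2}$ is a constant multiple of $t^{-\beta}$. Since $\phi=t^{\beta}$ when $T=1$, the function $Q$ is constant. On the other hand, (\ref{th:identity}) gives $Q'=2t^{\beta-1}(X_{0}^{2}|z|^{2}-Y_{0}^{2}|u'|^{2})$. Therefore $X_{0}|z|=Y_{0}|u'|$, and
\[
\left|tg-\frac{m+M}{2}\,u'\right|=2X_{0}^{2}|z|=2X_{0}Y_{0}|u'|=\frac{M-m}{2}\,|u'|.
\]
This is (\ref{hp:sector}), with equality.
\end{proof}

\begin{prop}[Gaussian profile]\label{prop:gauss}
Let $b_{1}=mt^{-p}$ and $b_{2}=Mt^{-q}$. Assume that either $-1<q=p<1$ and $0<m<M$, or $-1<q<p\leq 1$ and $0<m\leq M$.

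Then there exist $T\geq 1$ and a solution to $u''+Au+g=0$ on $[T,+\infty)$, with $g$ continuous, that satisfies (\ref{hp:sector}) with $v=u'$. Moreover, $|A^{1/2}u|^{2}\asymp t^{-\beta_{p}(m,M)}$ in the first case, and $|A^{1/2}u|^{2}\asymp 1$ in the second case.
\end{prop}

\begin{proof}
Let $\kappa:=(p+q)/2\in(-1,1)$, and set
\[
\tau(t):=\frac{t^{1+\kappa}}{(1+\kappa)\sqrt{mM}},
\qquad
\Theta(t):=\frac{b_{1}+b_{2}}{\sqrt{b_{1}b_{2}}}\geq 2,
\]
so that $\tau'=(b_{1}b_{2})^{-1/2}$. We shall choose $s\in(0,1]$ and a function $\delta(t)$ such that $0\leq\delta\leq 1$ and $t|\delta'|\leq 2$ on $[T,+\infty)$, and $\delta(t)/t$ is integrable at infinity. We set $\alpha:=s-\delta$ and
\[
\ut(t,\xi):=\mu(t)\,|\xi|^{s-n/2}e^{-\tau(t)|\xi|^{2}},
\qquad
\mu(t):=\exp\left(\int_{T}^{t}\alpha\,\frac{\tau'}{\tau}\right)\asymp\tau(t)^{s}.
\]
Let $Z:=2\tau A$. Integration in polar coordinates gives $|u|^{2}\asymp\mu^{2}\tau^{-s}$ and
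\begin{equation}
\langle Z^{j}u,u\rangle=s(s+1)\cdots(s+j-1)\,|u|^{2}\qquad\forall j\geq 1.
\label{eqn:moments}
\end{equation}
In particular $|A^{1/2}u|^{2}\asymp\tau^{s-1}$.

We have
\[
u'=\frac{\tau'}{2\tau}(2\alpha-Z)u=\frac{1+\kappa}{2t}(2\alpha-Z)u.
\]
Differentiating again, we see that $t^{2}u''$ is obtained by applying to $u$ a quadratic polynomial in $Z$ with bounded coefficients. Hence $|\tau u''|\leq Ct^{\kappa-1}|u|$ by (\ref{eqn:moments}). For $g:=-u''-Au$ we have
\[
-2\tau(g-b_{i}u')=Zu+b_{i}\tau'(2\alpha-Z)u+2\tau u''\qquad(i=1,2).
\]
The two numbers $b_{i}\tau'$ have product 1 and sum $\Theta$. Using (\ref{eqn:moments}) we obtain
\begin{multline}
\frac{4\tau^{2}}{|u|^{2}}\langle g-b_{1}u',g-b_{2}u'\rangle
=2s(s+1)+4\alpha(\alpha-s)+\Theta s(2\alpha-s-1)+O(\Theta t^{\kappa-1})
\\
=s\left[2(1+s)-\Theta(1-s)\right]-2s(2+\Theta)\delta+4\delta^{2}+O(\Theta t^{\kappa-1}),
\label{eqn:gauss}
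\end{multline}
with an implicit constant that does not depend on the choice of $\delta$.

In the first case $\Theta$ is constant. We choose
\[
s:=\frac{\Theta-2}{\Theta+2}=\frac{(\sqrt{M}-\sqrt{m})^{2}}{(\sqrt{M}+\sqrt{m})^{2}},
\qquad
\delta:=Lt^{p-1}.
\]
The square bracket in (\ref{eqn:gauss}) vanishes, and the remainder is $O(\delta/L)$. So (\ref{eqn:gauss}) is negative for $t\geq T$ if we take first $L$ and then $T$ large enough. Moreover $\tau^{s-1}\asymp t^{-\beta_{p}(m,M)}$.

In the second case we choose $s:=1$ and $\delta:=t^{-\eta}$, with $0<\eta<\min\{(p-q)/2,\,1-\kappa\}$. Then (\ref{eqn:gauss}) is at most $4-2\Theta t^{-\eta}+O(\Theta t^{\kappa-1})$. This is negative for $t$ large, because $\Theta\geq t^{(p-q)/2}$.
\end{proof}

\section{Transfer toward low frequencies}\label{sec:stage}

In this section we fix $p\in(-1,1]$ and $a>r>0$, with $a-r>1$ if $p=1$. Constants denoted by $C$ depend only on $p$, $a$, $r$. We consider the equation
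\begin{equation}
(t^{p}u_{t})_{t}+c(t,x)u_{t}=t^{p}\Delta u,
\qquad a-r\leq c(t,x)\leq a+r,
\label{eqn:c}
\end{equation}
which is (\ref{eqn:pde}) with $b=c/t^{p}+p/t$. The function $c$ is smooth, with bounded derivatives. Norms and scalar products without subscripts are those of $L^{2}(\re^{n})$. On $H^{1}\times L^{2}$ we use the norms
\[
\|(u,v)\|_{t}^{2}:=|u|^{2}+\ell(t)^{2}\left(|v|^{2}+|\nabla u|^{2}\right),
\qquad\ell(t):=t^{(1+p)/2},
\]
and for a solution we set $N(t):=\|(u(t),u_{t}(t))\|_{t}$.

\subsection{An estimate for coefficients of bounded variation}

\begin{lemma}\label{lemma:bv}
There exists $T_{*}\geq 1$, depending only on $p$, $a$, $r$, with the following property. If $T_{*}\leq T\leq T'$ and $\int_{T}^{T'}\|c_{t}\|_{\infty}\,dt\leq 2r$, then all solutions to (\ref{eqn:c}) satisfy
\[
\sup_{t\in[T,T']}N(t)^{2}+\int_{T}^{T'}t^{p}E_{u}(t)\,dt\leq CN(T)^{2}.
\]
\end{lemma}

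\begin{proof}
If $p=1$ we fix $\theta\in(1,a-r)$ and $T_{*}:=1$. If $p<1$ we set $\theta:=2$, and choose $T_{*}$ so that $(a-r)T_{*}^{1-p}\geq 3$. In both cases the ratio $(a-r)t^{1-p}/\theta$ is bounded below by a constant greater than 1 for $t\geq T_{*}$. Hence
\[
\Psi(t):=t^{1+p}E_{u}(t)+\theta\int_{\re^{n}}\left(2t^{p}uu_{t}+cu^{2}\right)dx\asymp N(t)^{2}.
\]
From the equation we obtain
\[
\Psi'=t^{p}\int_{\re^{n}}\left(1-p+2\theta-2ct^{1-p}\right)u_{t}^{2}\,dx
+(1+p-2\theta)t^{p}|\nabla u|^{2}+\theta\int_{\re^{n}}c_{t}u^{2}\,dx.
\]
The coefficients in the first two terms are bounded above by negative constants. Thus $\Psi'+C^{-1}t^{p}E_{u}\leq C\|c_{t}\|_{\infty}\Psi$, and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{One stage}

Let $\delta\in(0,1/2]$ be so small that $K:=\exp(\delta^{-4})$ satisfies $\ell(K)\geq 2$. Choose $\Lambda>2K$ with $\ell(\Lambda/K)\geq\delta^{-2}$. Choose $\chi\in C^{\infty}_{c}((1,\Lambda))$ such that
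\begin{itemize}
\item $0\leq s\chi'(s)\leq 2/\log K$ on $[1,K]$,
\item $\chi=1$ on $[K,\Lambda/2]$,
\item $\chi$ is nonincreasing on $[\Lambda/2,\Lambda]$.
\end{itemize}
The \emph{stage starting at} $T\geq T_{*}$ is the interval $[T,T']$, with $T':=\Lambda T$, together with the coefficient
\begin{equation}
c(t,x):=a+r\chi(t/T)\cos(\omega x_{1}),
\qquad
\omega:=\frac{\delta}{\ell(KT)}.
\label{defn:c}
\end{equation}
Lemma~\ref{lemma:bv} applies on every subinterval of the stage, and
\begin{equation}
\omega\,\ell(KT)=\delta,\qquad\omega\,\ell(T')\geq 1/\delta.
\label{eqn:scales}
\end{equation}
Let $S$ be the evolution operator from $T$ to $T'$. Let $\mathcal{L}_{t}$ be the space of functions in $L^{2}$ whose Fourier transform is supported in $\{|\xi|\leq\delta/\ell(t)\}$, and let $\Pi_{t}$ be the orthogonal projection onto $\mathcal{L}_{t}$. Finally we set
\[
P_{t}(u,v):=u+\frac{t^{p}}{a}\,v,
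\qquad
W(x):=1+\frac{r}{a}\cos(\omega x_{1}),
\qquad
\lambda_{0}:=\left(1+\frac{r^{2}}{2a^{2}}\right)^{1/2}.
\]

\begin{prop}\label{prop:stage}
There exists $C_{1}$, depending only on $p$, $a$, $r$, such that for every $V\in H^{1}\times L^{2}$ and every $\varphi\in\mathcal{L}_{T'}$
\begin{gather}
\|SV\|_{T'}\leq C_{1}\left(|\Pi_{T}P_{T}V|+\delta\|V\|_{T}\right),
\label{th:filter}\\
\left|\langle P_{T'}SV,\varphi\rangle-\langle P_{T}V,W\varphi\rangle\right|\leq C_{1}\delta\,\|V\|_{T}\,|\varphi|,
\label{th:transfer}\\
W\varphi\in\mathcal{L}_{T}\qquad\text{and}\qquad|W\varphi|=\lambda_{0}|\varphi|.
\label{th:gain}
\end{gather}
\end{prop}

\begin{proof}
Let $u$ be the solution with data $V$ at time $T$, and let $N:=\|V\|_{T}$. We set $y:=cu+t^{p}u_{t}$ and $w:=y/c$. From (\ref{eqn:c}) we have, in the weak sense,
\begin{equation}
y_{t}=t^{p}\Delta u+c_{t}u,
\qquad\qquad
w_{t}=\frac{t^{p}\Delta u}{c}-\frac{c_{t}}{c^{2}}\,t^{p}u_{t}.
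\label{eqn:yw}
\end{equation}
Since $c=a$ at both endpoints, $w(T)=P_{T}V$ and $w(T')=P_{T'}SV$. Lemma~\ref{lemma:bv} gives $|\nabla u(t)|\leq CN/\ell(t)$, and hence
\begin{equation}
\int_{T}^{t}s^{p}|\nabla u(s)|\,ds\leq CN\ell(t)\qquad\forall t\in[T,T'].
\label{est:grad}
\end{equation}

\emph{Step 1 -- The interval $[T,KT]$.} Here $\|c_{t}\|_{\infty}\leq C/(t\log K)$. By Lemma~\ref{lemma:bv}, the Cauchy--Schwarz inequality, and $t^{p-2}\leq 1/t$, we have
\[
\int_{T}^{KT}t^{p}|u_{t}|\,\|c_{t}\|_{\infty}\,dt\leq
CN\left(\int_{T}^{KT}\frac{dt}{t\log^{2}K}\right)^{1/2}=CN\delta^{2}.
\]
For $\rho\in H^{1}$ we have $|\nabla(\rho/c)|\leq C(|\nabla\rho|+\omega|\rho|)$. Testing the equation for $w$ with $\rho$, and using (\ref{est:grad}) and (\ref{eqn:scales}), we deduce that
\begin{equation}
|\langle w(t)-w(T),\rho\rangle|\leq CN\left(\ell(t)|\nabla\rho|+\delta|\rho|\right)
\qquad\forall t\in[T,KT].
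\label{est:ramp}
\end{equation}

\emph{Step 2 -- Proof of (\ref{th:filter}).} By Lemma~\ref{lemma:bv}, the integral of $\ell(t)^{2}E_{u}(t)/t$ over $[T,KT]$ is at most $CN^{2}$. Therefore there exists $t_{1}\in[T,KT]$ such that
\[
\ell(t_{1})^{2}E_{u}(t_{1})\leq\frac{CN^{2}}{\log K}=C\delta^{4}N^{2}.
\]
Since $t^{p}\leq\ell(t)$, this implies that $|u(t_{1})-w(t_{1})|\leq C\delta^{2}N$. It also implies that
\[
|(I-\Pi_{t_{1}})u(t_{1})|\leq\frac{\ell(t_{1})}{\delta}\,|\nabla u(t_{1})|\leq C\delta N.
\]
Taking $\rho\in\mathcal{L}_{t_{1}}$ in (\ref{est:ramp}) gives $|\Pi_{t_{1}}(w(t_{1})-w(T))|\leq C\delta N$. Since $\mathcal{L}_{t_{1}}\subseteq\mathcal{L}_{T}$, these estimates together show that
\[
N(t_{1})\leq|\Pi_{T}w(T)|+C\delta N.
\]
Now (\ref{th:filter}) follows from Lemma~\ref{lemma:bv} on $[t_{1},T']$.

\emph{Step 3 -- Proof of (\ref{th:transfer}).} We have $|\nabla\varphi|\leq\delta|\varphi|/\ell(T')$, and hence $\ell(KT)|\nabla(W\varphi)|\leq C\delta|\varphi|$. At time $KT$ the coefficient is $c=aW$, so that $\langle w(KT),W\varphi\rangle=\langle y(KT),\varphi\rangle/a$. Thus (\ref{est:ramp}) yields
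\[
\left|a^{-1}\langle y(KT),\varphi\rangle-\langle w(T),W\varphi\rangle\right|\leq C\delta N|\varphi|.
\]
Since $w(T')=y(T')/a$, it remains to estimate
\[
\langle y(T')-y(KT),\varphi\rangle=
-\int_{KT}^{T'}t^{p}\langle\nabla u,\nabla\varphi\rangle\,dt
+\int_{T'/2}^{T'}\langle c_{t}u,\varphi\rangle\,dt.
\]
The first integral is at most $C\delta N|\varphi|$ in absolute value, by (\ref{est:grad}). For $t\in[T'/2,T']$, an integration by parts in $x_{1}$ and (\ref{eqn:scales}) give
\[
|\langle\cos(\omega x_{1})u,\varphi\rangle|\leq
\frac{|\nabla u|\,|\varphi|+|u|\,|\nabla\varphi|}{\omega}\leq
\frac{CN|\varphi|}{\omega\,\ell(T')}\leq C\delta N|\varphi|.
\]
The total variation of $\chi$ on $[\Lambda/2,\Lambda]$ is 1, so the second integral satisfies the same bound.

\emph{Step 4 -- Proof of (\ref{th:gain}).} By (\ref{eqn:scales}), the Fourier transform of $\varphi$ is supported in $\{|\xi|\leq\omega/4\}$. So the transforms of $\varphi$ and $e^{\pm i\omega x_{1}}\varphi$ have disjoint supports, and $|W\varphi|^{2}=(1+2(r/2a)^{2})|\varphi|^{2}$. These supports lie in $\{|\xi|\leq 2\omega\}$, and $2\omega\leq\delta/\ell(T)$ because $\ell(K)\geq 2$.
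\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsubsection*{Proof of Theorem~\ref{thm:decay}}

If $p<1$ we take the weights of Lemma~\ref{lemma:wp}. If $p=1$ we take those of Lemma~\ref{lemma:w1}, with $T=1$. This requires equality in (\ref{defn:beta1}), which can fail only when $\beta=m<2$. In that case we first increase $M$ to $m+4(2-m)/m$, which restores equality and does not change $\beta$.

In all cases $Q$ is nonincreasing on $[T,+\infty)$, by Proposition~\ref{prop:main}. Since $k\asymp t^{-1-p}$, and $h^{2}/k$ is bounded, we have
\[
Q(t)\asymp t^{\beta}\left(E_{u}(t)+t^{-1-p}|u(t)|^{2}\right),
\]
with constants that depend only on $p$, $m$, $M$. On $[1,T]$ it is enough to observe that $E_{u}(t)\leq E_{u}(1)$ and $|u(t)|\leq|u(1)|+TE_{u}(1)^{1/2}$.
\qed

\subsubsection*{Proof of Theorem~\ref{thm:optimal}}

If $p=1$ and $\beta=m$, we take $B(t)=(m/t)I$. The function
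\[
\ut(t,\xi):=t^{(1-m)/2}J_{(m-1)/2}(t|\xi|)\quad\text{for }1\leq|\xi|\leq 2,
\]
extended by zero, is a solution. By the asymptotics of Bessel functions, $E_{u}(t)\asymp t^{-m}$.

If $p=1$ and $\beta<m$, statement~(1) follows from Proposition~\ref{prop:bessel} and Lemma~\ref{lemma:rank}.

In the remaining cases, Proposition~\ref{prop:gauss} and Lemma~\ref{lemma:rank} provide $B$ and $u$ on a half-line $[T,+\infty)$. On $[1,T)$ we set $B(t):=mt^{-p}I$ and solve backward. The lower bounds for the energy follow from Proposition~\ref{prop:gauss} and the monotonicity of $E_{u}$. The upper bound in statement~(1) follows from Theorem~\ref{thm:decay}.
\qed

\subsubsection*{Proof of Theorem~\ref{thm:small}}

\paragraph{\textmd{\textit{Definition of the coefficient}}}

We choose $a>r>0$ so that $[a-r,a+r]$ is contained in $(m,M)$ if $p<1$, and in $(m-1,M-1)$ if $p=1$. In the latter case $a-r>1$, because $m\geq 2$. We then fix $T_{0}\geq T_{*}$ such that $c+pt^{p-1}\in(m,M)$ whenever $t\geq T_{0}$ and $|c-a|\leq r$. With $C_{1}$ from Proposition~\ref{prop:stage}, we fix $\delta$ so small that
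\[
\eta:=2C_{1}\delta\leq\frac{1}{4}
\qquad\text{and}\qquad
\lambda_{1}:=\lambda_{0}-C_{1}\eta>1.
\]

Let $T_{j}:=\Lambda^{j}T_{0}$. On each interval $[T_{j-1},T_{j}]$ we define $c$ by (\ref{defn:c}) with $T=T_{j-1}$, and we set $b:=c/t^{p}+p/t$. Near each $T_{j}$ we have $c=a$. Hence $b$ is smooth, and it extends to $[1,T_{0}]$ as a smooth function of $t$ with the required bounds. On each stage $t\asymp T$ and $\omega\asymp t^{-(1+p)/2}$, uniformly in $j$. This proves property~(1).

\paragraph{\textmd{\textit{An invariant cone}}}

Let $S_{j}$ and $W_{j}$ be the operator and the function associated with $[T_{j-1},T_{j}]$. We say that a linear functional $\Phi$ on $H^{1}\times L^{2}$ is \emph{admissible at level $j$, with principal part $\varphi$}, if
\[
\Phi(V)=\langle P_{T_{j}}V,\varphi\rangle+e(V),
\qquad
\varphi\in\mathcal{L}_{T_{j}},
\qquad
|e(V)|\leq\eta\,|\varphi|\,\|V\|_{T_{j}}.
\]
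We claim that in this case $\Phi\circ S_{j}$ is admissible at level $j-1$, with a principal part $\varphi'$ such that $|\varphi'|\geq\lambda_{1}|\varphi|$.

Write $T:=T_{j-1}$. From (\ref{th:filter}) we have
\[
|e(S_{j}V)|\leq C_{1}\eta|\varphi|\left(|\Pi_{T}P_{T}V|+\delta\|V\|_{T}\right).
\]
We apply the Hahn--Banach theorem to the subspace of pairs $(\Pi_{T}P_{T}V,\delta V)$ in $\mathcal{L}_{T}\times(H^{1}\times L^{2})$, endowed with the sum of the two norms. We obtain $\psi\in\mathcal{L}_{T}$, with $|\psi|\leq C_{1}\eta|\varphi|$, such that
\[
|e(S_{j}V)-\langle P_{T}V,\psi\rangle|\leq C_{1}\eta\delta\,|\varphi|\,\|V\|_{T}.
\]
Set $\varphi':=W_{j}\varphi+\psi$. By (\ref{th:gain}), $\varphi'\in\mathcal{L}_{T}$ and $|\varphi'|\geq\lambda_{1}|\varphi|$. By (\ref{th:transfer}),
\[
|\Phi(S_{j}V)-\langle P_{T}V,\varphi'\rangle|\leq
C_{1}\delta(1+\eta)|\varphi|\,\|V\|_{T}\leq\eta\,|\varphi'|\,\|V\|_{T}.
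\]
This proves the claim.

\paragraph{\textmd{\textit{Slow decay at a given time}}}

Fix $j\geq 1$. Choose $\varphi$ with $|\varphi|=1$, and with Fourier transform supported where $\delta/2\leq\ell(T_{j})|\xi|\leq\delta$. The functional $\Phi(V):=\langle P_{T_{j}}V,\varphi\rangle$ is admissible at level $j$. Hence $\Phi\circ S_{j}\circ\cdots\circ S_{1}$ is admissible at level 0, with a principal part $\varphi_{0}$ such that $|\varphi_{0}|\geq\lambda_{1}^{j}$.

Let $V_{j}:=(\varphi_{0}/|\varphi_{0}|,0)$, and note that $\|V_{j}\|_{T_{0}}\leq 2$. The solution with data $V_{j}$ at time $T_{0}$ satisfies
\[
\frac{\lambda_{1}^{j}}{2}\leq(1-2\eta)|\varphi_{0}|\leq
\Phi\big(u(T_{j}),u_{t}(T_{j})\big)\leq
\left(\frac{2}{\delta}+\frac{1}{a}\right)\ell(T_{j})\,E_{u}(T_{j})^{1/2}.
\]
Let $R_{j}$ be the bounded linear map from the data at time $T_{0}$ to $\ell(T_{j})\,(u_{t},\nabla u)(T_{j})$. We have shown that $|R_{j}V_{j}|\geq c_{0}\lambda_{1}^{j}$, with $c_{0}>0$ independent of $j$.

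\paragraph{\textmd{\textit{Slow decay of a single solution}}}

We conclude with a standard randomization. Let $V:=\sum_{j\geq 1}\zeta_{j}j^{-2}V_{j}$, where the $\zeta_{j}$ are independent and uniformly distributed in $[-1,1]$. When all the other variables are fixed, the values of $\zeta_{j}$ for which $|R_{j}V|\leq c_{0}\lambda_{1}^{j}j^{-4}$ form a set of diameter at most $2j^{-2}$. This event has therefore probability at most $j^{-2}$. By the Borel--Cantelli lemma, for some $V$ it occurs only finitely many times.

The corresponding solution, extended backward to $t=1$, satisfies
\[
E_{u}(T_{j})\geq c_{0}^{2}\,\lambda_{1}^{2j}\,j^{-8}\,T_{j}^{-1-p}
\]
for all large $j$. Since $E_{u}$ is nonincreasing and $T_{j}=\Lambda T_{j-1}$, property~(2) follows for every $\ep\in(0,2\log\lambda_{1}/\log\Lambda)$.
\qed

\subsubsection*{Proof of Theorem~\ref{thm:large}}

Let $\gamma:=\ep/2\in(0,1)$. We look for a solution and a coefficient of the form
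\[
u=t^{-\gamma}F(\rho),\qquad b=\frac{b_{0}(\rho)}{t},\qquad\rho:=\frac{|x|}{t},
\]
with $F>0$ on $[0,1)$ and $F=0$ on $[1,+\infty)$. In two dimensions the energy of such a function is $E_{u}(1)t^{-2\gamma}$. For $\rho\in(0,1)$, setting $\sigma:=-\rho F'/F$, we have
\[
u_{t}=\frac{\sigma-\gamma}{t}\,u,
\qquad
u_{tt}=\frac{(\sigma-\gamma)^{2}-(\sigma-\gamma)-\rho\sigma'}{t^{2}}\,u,
\qquad
\Delta u=\frac{\sigma^{2}-\rho\sigma'}{t^{2}\rho^{2}}\,u.
\]
Therefore (\ref{eqn:pde}) is equivalent to
\begin{equation}
(\sigma-\gamma)(b_{0}-1+\sigma-\gamma)=\frac{\sigma^{2}-(1-\rho^{2})\rho\sigma'}{\rho^{2}}.
\label{eqn:sigma}
\end{equation}

Choose a smooth function $f:[0,+\infty)\to[\gamma/2,1]$ that equals $\gamma/2$ on $[\gamma/2,3]$, and equals 1 near 0 and on $[4,+\infty)$. The function
\[
G(\sigma):=\frac{\sigma-2f(\sigma)}{\sigma-\gamma}
\]
equals 1 near $\sigma=\gamma$. It is smooth and lies between two positive constants, and $\sigma(G(\sigma)-1)$ is bounded. Let $\Sigma(\zeta)$ be the solution to $\zeta\Sigma'=\Sigma f(\Sigma)$ on $(0,+\infty)$ with $\Sigma(1)=1$. It increases from 0 to $+\infty$. There are positive constants $c_{1}$ and $c_{2}$ such that $\Sigma=c_{1}\zeta$ for small $\zeta$, and $\Sigma=c_{2}\zeta$ for large $\zeta$. In particular $\Sigma(\zeta)\asymp\zeta$.

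Given $L>0$, we define
\[
\zeta:=\frac{L\rho^{2}}{1-\rho^{2}},
\qquad
\sigma(\rho):=\Sigma(\zeta),
\qquad
F(\rho):=\exp\left(-\int_{0}^{\rho}\frac{\sigma(s)}{s}\,ds\right).
\]
Then $(1-\rho^{2})\rho\sigma'=2\sigma f(\sigma)$ and $\rho^{-2}=1+L/\zeta$. Hence (\ref{eqn:sigma}) holds with
\[
b_{0}:=1+\gamma+\sigma\,(G(\sigma)-1)+L\,\frac{\Sigma(\zeta)}{\zeta}\,G(\sigma).
\]
This function is bounded. The first three terms are bounded independently of $L$, and the last one is at least a positive multiple of $L$. So $b_{0}\geq m+1$ when $L$ is large.

It remains to check regularity. Near $\rho=0$ we have $F=(1-\rho^{2})^{c_{1}L/2}$, and $b_{0}$ is a smooth function of $\rho^{2}$. Near $\rho=1$, the function $F$ is a multiple of $(1-\rho^{2})^{c_{2}L/2}$, so its extension by zero is of class $C^{2}$ when $L$ is large. There $b_{0}$ is a smooth function of $1/\sigma=(1-\rho^{2})/(c_{2}L\rho^{2})$. Hence $b_{0}$ extends to a smooth bounded function on $[0,+\infty)$ with $b_{0}\geq m$. Any $M\geq\sup b_{0}$ has the required property.
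\qed

\end{document}
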